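\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainlemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\Large\bf A short proof of uniqueness for the logarithmic
Minkowski problem in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Feng and Liu showed that the logarithmic Minkowski problem in $\R^3$ has
exactly one solution, with no symmetry assumed, when the density is $C^\alpha$
close to $1$. We derive this theorem from Minkowski's two inequalities for
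mixed volumes, the spectrum of the sphere and the inverse function theorem.
The proof needs neither the regularity theory of the Monge--Amp\`ere equation
nor the classification of solutions with constant density.
\end{abstract}

\section{Introduction}

Write $\K^n$ for the class of convex bodies in $\R^n$ (compact convex sets with
interior points) that contain the origin $o$, possibly as a boundary point.
A body $K\in\K^n$ has a support function $h_K(x)=\max_{y\in K}x\cdot y$ and a
surface area measure $S_K$, both defined on the unit sphere $\Sp^{n-1}$. Its
\emph{cone-volume measure} is
\[
dV_K=\tfrac1n\,h_K\,dS_K ,
\]
and the total mass of $V_K$ is the volume $V(K)$.

\medskip
\noindent{\bf Logarithmic Minkowski problem.} Which finite Borel measures on
$\Sp^{n-1}$ have the form $V_K$, and when does $V_K$ determine $K$?
\medskip

For a measure with density $f/n$ with respect to the Hausdorff measure
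$\Ha^{n-1}$, one looks for $K\in\K^n$ with
\begin{equation}\label{eq}
h_K\,dS_K=f\,d\Ha^{n-1}.
\end{equation}
Any such body will be called a \emph{solution}; no smoothness is required.
For smooth $h_K$, \eqref{eq} is the Monge--Amp\`ere equation
$h_K\det(\nabla^2h_K+h_KI)=f$. It also describes the bodies that shrink
homothetically to $o$ when the inward speed is the Gauss curvature multiplied
by the value of $f$ at the outer normal.

The even cone-volume measures were characterized by B\"or\"oczky, Lutwak, Yang
and Zhang \cite{BLYZ}, and Chen, Li and Zhu \cite{CLZ} showed that the same
condition gives existence without symmetry.

Uniqueness can fail for smooth positive $f$, already in the plane \cite{Y}.
For constant $f$ it is due to Firey \cite{F} among symmetric bodies, to
Andrews \cite{A} in $\R^3$, and to Brendle, Choi and Daskalopoulos \cite{BCD}
in higher dimensions. Ivaki and Milman \cite{IM} later found a short proof for
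smooth bodies. For $f$ near a constant, the symmetric case was treated by
Chen, Huang, Li and Liu \cite{CHLL}, building on work of Kolesnikov and Milman
\cite{KM}. Chen, Feng and Liu \cite{CFL} removed the symmetry in $\R^3$, and
the purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[\cite{CFL}]\label{main}
Fix $\alpha\in(0,1)$. There is $\epsilon_0>0$ such that, whenever
$\|f-1\|_{C^\alpha(\Sp^2)}\le\epsilon_0$, equation \eqref{eq} has exactly one
solution in $\K^3$. Its support function is positive and of class
$C^{2,\alpha}$.
\end{theorem}

\begin{remark}
The statement in \cite{CFL} also assumes $1/\lambda<f<\lambda$ and allows
$\epsilon_0$ to depend on $\lambda$; that parameter is not needed. As observed
there, the theorem shows that for such $f$ the flow above has only one
self-similar shape.
\end{remark}

Theorem \ref{main} rests on the following estimate. For $u\in L^2(\Sp^2)$, let
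$u^\perp$ be the component of $u$ orthogonal to $1,x_1,x_2,x_3$. Thus
$h_K^\perp=0$ exactly when $K$ is a ball.

\begin{mainlemma}\label{apriori}
Let $0<a\le f\le b$, and let $K\in\K^3$ be any solution of \eqref{eq}. Then
\[
\int_{\Sp^2}|\nabla h_K^\perp|^2\,d\Ha^2
\le\Big(\frac ba-1\Big)\int_{\Sp^2}h_K^2\,d\Ha^2 .
\]
\end{mainlemma}

The proof in \cite{CFL} has two stages. The first shows that all solutions are
near the unit ball. It combines a diameter bound, obtained by a case analysis
of degenerating bodies, with Andrews' theorem. The second uses Caffarelli's
regularity theory \cite{C1,C2} to move every solution into a
$C^{2,\alpha}$ neighbourhood of the ball where the inverse function theorem
applies. B\"or\"oczky and Saroglou \cite{BS} extended the theorem to all
dimensions, and to the $L_p$ problem with $0\le p<1$, by a finer study of the
degenerate limits; see also \cite{BCLS}. The shortest earlier proof we know is
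that of Hu and Ivaki \cite{HI}. They deduce the diameter bound for smooth,
strictly convex bodies with $h_K>0$ from an inequality of \cite{IM}, and refer
to \cite{CFL} for the rest.

We keep the two stages, but carry out both directly on arbitrary convex
bodies. For smooth bodies, Lemma \ref{apriori} is a variant of the stability
estimate in \cite{HI}, and two ideas in its proof are borrowed. Testing the
Brunn--Minkowski inequality with the coordinates of the inverse Gauss map
comes from \cite{IM}, and replacing $f$ by its bounds in nonnegative
integrands comes from \cite{HI}. What we add is that these test functions are
generated by projective images of $K$, along which $\int\log h$ can be
differentiated twice using only \emph{first} derivatives of $h$. As a result,
neither smoothness nor positivity of $h_K$ is needed, and the case $f\equiv1$
is a consequence instead of an input.

In the second stage we replace regularity theory by a comparison of mixed
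volumes (Lemma \ref{local}). It shows that one solution which is $C^2$ close
to the ball excludes all others that are merely $C^0$ close. The link used
here between Minkowski's quadratic inequality and a spectral gap goes back to
Hilbert, and was developed for symmetric bodies in \cite{KM}.

\begin{remark}
The diameter bound of \cite{CFL} holds for all ratios $b/a$ and is of
independent interest. We neither use nor reprove it. On the other hand, the
present argument does not depend on the dimension; see Remark \ref{higher}.
\end{remark}

Section 2 collects the classical facts that we use. Lemma \ref{apriori} is
proved in Section 3, and Theorem \ref{main} in Section 4.

\section{Preliminaries}

Everything in this section is standard; see Schneider \cite{S}. Integrals with
no domain indicated are over $\Sp^2$. We put $\sigma=\Ha^2/4\pi$ and write
$\|\cdot\|$ for the norm of $L^2(\sigma)$.

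The eigenvalues of $-\Delta$ on $\Sp^2$ are $0,2,6,12,\dots$. The orthogonal
projections onto the first two eigenspaces are $P_0u=\int u\,d\sigma$ and
$P_1u=c\cdot x$, where $c=3\int ux\,d\sigma$. So $u=P_0u+P_1u+u^\perp$, and
for Lipschitz $u$,
\begin{equation}\label{gap}
\|\nabla u\|^2=\tfrac23|c|^2+\|\nabla u^\perp\|^2,
\qquad \|\nabla u^\perp\|^2\ge6\|u^\perp\|^2 .
\end{equation}

Let $K\subset\R^3$ be a convex body. Its support function is Lipschitz, and
for almost every $x\in\Sp^2$ the maximum of $x\cdot y$ over $K$ is attained at
a single point, namely
\[
X_K(x)=h_K(x)\,x+\nabla h_K(x)
\]
\cite[Corollary 1.7.3]{S}. Since $\Delta x=-2x$, integration by parts gives
the two usual expressions for the Steiner point:
\begin{equation}\label{steiner}
\int X_K\,d\sigma=3\int h_K\,x\,d\sigma .
\end{equation}

The measure $S_K$ is the image of $\Ha^2|_{\partial K}$ under the outer unit
normal $\nu$. It satisfies $\int x\,dS_K=0$ and depends weakly continuously on
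$K$. Mixed volumes satisfy $V(K,K,L)=\frac13\int h_L\,dS_K$ and Minkowski's
inequalities \cite[Theorem 7.2.1]{S}:
\begin{align}
V(K,K,L)^3&\ge V(K)^2\,V(L),\label{M1}\\
V(K,K,L)^2&\ge V(K)\,V(K,L,L).\label{M2}
\end{align}

Finally, suppose that $g\in C^2(\Sp^2)$ and that $W=\nabla^2g+gI$ is positive
definite. Then $g=h_L$ for a convex body $L$, and $dS_L=\det W\,d\Ha^2$. If
$U$ is the cofactor matrix of $W$, then for all convex bodies $K_1,K_2$,
\begin{equation}\label{mixed}
V(K_1,K_2,L)=\frac16\int\big(h_{K_1}h_{K_2}\tr U
-U\nabla h_{K_1}\cdot\nabla h_{K_2}\big)\,d\Ha^2 .
\end{equation}
For smooth bodies this is the formula
$\frac16\int h_{K_1}U^{ij}(\nabla_{ij}h_{K_2}+h_{K_2}\delta_{ij})\,d\Ha^2$
of \cite[Section 5.3]{S}, integrated by parts using $\nabla_jU^{ij}=0$. The
general case follows by mollifying over the rotation group, which approximates
$h_{K_1},h_{K_2}$ uniformly and in $H^1$, and $g$ in $C^2$.

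\section{A priori estimate}

\begin{proof}[Proof of Lemma \ref{apriori}]
The assertion is invariant under dilation of $K$, so we may assume that
$d\mu=f\,d\sigma$ is a probability measure. Then $V_K=V(K)\mu$. Write $h=h_K$
and $X=X_K$. By \eqref{eq}, $h>0$ almost everywhere. Fix a unit vector $e$,
and put $\xi=e\cdot X$ and $\bar\xi=\int\xi\,d\mu$. For small $|t|$ let
\[
K_t=\Big\{\frac{y}{1-t\,e\cdot y}:\ y\in K\Big\}.
\]
This is a convex body, because the projective map takes segments in $K$ to
segments. Its support function is
\[
h_t(x)=\max_{y\in K}F(t,y),\qquad F(t,y)=\frac{x\cdot y}{1-t\,e\cdot y}.
\]
Where $h=0$ we have $h_t=0$. Where $h>0$, put $\varphi_t=\log(h_t/h)$. Both
$h_t$ and $\varphi_t$ are Lipschitz in $t$, uniformly in $x$. We estimate
\[
\frac{V(K,K,K_t)}{V(K)}=\int\frac{h_t}{h}\,d\mu
\]
from both sides, to second order in $t$.

\medskip
\noindent{\bf Step 1: the lower bound.}
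The projective map has Jacobian $(1-t\,e\cdot y)^{-4}$, which is the
divergence of $\frac13(1-t\,e\cdot y)^{-3}y$. Hence
\[
V(K_t)=\frac13\int_{\partial K}\frac{y\cdot\nu}{(1-t\,e\cdot y)^3}\,d\Ha^2
=V(K)\int(1-t\xi)^{-3}\,d\mu .
\]
For the last equality, note that $\nu$ carries $\frac13\,y\cdot\nu\,d\Ha^2$ to
$V_K$, and that $y=X(\nu(y))$ unless $\nu(y)$ lies in the $V_K$-null set where
$X$ is undefined. Now \eqref{M1} gives
\begin{equation}\label{lower}
\int\frac{h_t}{h}\,d\mu\ge\Big(\int(1-t\xi)^{-3}d\mu\Big)^{1/3}
=1+t\bar\xi+t^2\Big(2\int\xi^2d\mu-\bar\xi^{\,2}\Big)+O(|t|^3).
\end{equation}

\noindent{\bf Step 2: the upper bound.}
Fix $t$. For almost every $x$, the function $F(t,\cdot)$ has a unique
maximizer $y\in K$, the preimage of $X_{K_t}(x)$. Any maximizers $y_\tau$ of
$F(\tau,\cdot)$ then tend to $y$ as $\tau\to t$, and
\[
F(\tau,y)-F(t,y)\le h_\tau(x)-h_t(x)\le F(\tau,y_\tau)-F(t,y_\tau).
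\]
Therefore $\partial_th_t=\partial_tF(t,y)=h_t\,e\cdot X_{K_t}$ almost
everywhere. In particular, $\varphi_t/t\to\xi$ boundedly and almost everywhere
as $t\to0$. By dominated convergence and \eqref{steiner}, the function
$E(t)=\int\varphi_t\,d\sigma$ satisfies
\[
E'(t)=\int e\cdot X_{K_t}\,d\sigma=3\int h_t\,(e\cdot x)\,d\sigma,
\qquad\text{and so}\qquad
E''(0)=3\int h\,\xi\,(e\cdot x)\,d\sigma .
\]
Taking $y=X(x)$ in the maximum that defines $h_t$ shows that
$\varphi_t\ge-\log(1-t\xi)\ge t\xi$. We may thus use $f\le b$ to get
\[
\int(\varphi_t-t\xi)\,d\mu\le b\int(\varphi_t-t\xi)\,d\sigma
=b\big(E(t)-tE'(0)\big)=\frac{t^2}{2}\,bE''(0)+o(t^2).
\]
Since $h_t/h=1+\varphi_t+\frac12\varphi_t^2+O(|t|^3)$, it follows that
\begin{equation}\label{upper}
\int\frac{h_t}{h}\,d\mu\le1+t\bar\xi
+\frac{t^2}{2}\Big(bE''(0)+\int\xi^2d\mu\Big)+o(t^2).
\end{equation}

\noindent{\bf Step 3: comparison.}
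The coefficients of $t^2$ in \eqref{lower} and \eqref{upper} yield
\[
3b\int h\,\xi\,(e\cdot x)\,d\sigma\ge\int\big(\xi^2+2(\xi-\bar\xi)^2\big)\,d\mu .
\]
Sum over an orthonormal basis of vectors $e$, and use $X\cdot x=h$ and
$f\ge a$. With $p=\int X\,d\mu$ and $c=\int X\,d\sigma$, we obtain
\[
3b\|h\|^2\ge a\big(\|X\|^2+2\|X-p\|^2\big)\ge a\big(3\|X\|^2-2|c|^2\big).
\]
By \eqref{gap} and \eqref{steiner},
$\|X\|^2=\|h\|^2+\|\nabla h\|^2=\|h\|^2+\frac23|c|^2+\|\nabla h^\perp\|^2$.
The terms in $c$ cancel, leaving
$b\|h\|^2\ge a\big(\|h\|^2+\|\nabla h^\perp\|^2\big)$.
\end{proof}

\begin{corollary}\label{close}
If $K_j\in\K^3$ solves \eqref{eq} with density $f_j$, and $f_j\to1$ uniformly,
then $h_{K_j}\to1$ uniformly.
\end{corollary}

\begin{proof}
Let $R_j=\max h_{K_j}$. By Blaschke's selection theorem, every subsequence has
a further subsequence along which $K_j/R_j$ converges to a compact convex set
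$M$, with $h_M\ge0$ and $\max h_M=1$. Lemma \ref{apriori} and \eqref{gap} give
$h_M^\perp=0$. So $h_M=r+c\cdot x$ with $r\ge|c|$ and $r+|c|=1$, and $M$ is a
ball of radius $r\ge\frac12$. By weak continuity of the surface area measure,
\[
R_j^{-3}f_j\,d\Ha^2\ \longrightarrow\ h_M\,dS_M=r^2(r+c\cdot x)\,d\Ha^2 .
\]
As $f_j\to1$, this forces $R_j^{-3}\to r^3$ and $c=0$. Hence $r=1$ and
$R_j\to1$.
\end{proof}

\section{Proof of Theorem 1.1}

In the next lemma only one of the two bodies is assumed to be regular.

\begin{lemma}\label{local}
Let $K,L\in\K^3$ satisfy $V_K=V_L$ and $h_L\in C^2(\Sp^2)$. If the values of
$h_K$ and the eigenvalues of $W=\nabla^2h_L+h_LI$ all lie in $[0.95,\,1.05]$,
then $K=L$.
\end{lemma}

\begin{proof}
Write $h=h_K$, $g=h_L$ and $D=\det W$. The two bodies have the same volume
$V$, and
\begin{equation}\label{areas}
dS_L=D\,d\Ha^2,\qquad dS_K=\frac{gD}{h}\,d\Ha^2 .
\end{equation}
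Put
\[
m=\frac{V(K,L,L)}{V},\qquad s=\frac{V(K,K,L)}{V},\qquad u=h-mg .
\]
By \eqref{M1} and \eqref{M2} we have $m\ge1$ and $s\ge\sqrt m$. Hence
\begin{equation}\label{ms}
m^2-s\le\sqrt m\,(m^{3/2}-1)\le m(ms-1).
\end{equation}
Both ends of \eqref{ms} are quadratic integrals of $u$. Indeed, expanding
$u=h-mg$ and using \eqref{mixed} and \eqref{areas}, we find
\begin{align*}
\frac1{6V}\int\big(U\nabla u\cdot\nabla u-u^2\tr U\big)\,d\Ha^2
&=-(s-2m^2+m^2)=m^2-s,\\
\frac1{3V}\int\frac Dh\,u^2\,d\Ha^2&=m-2m+m^2s=m(ms-1).
\end{align*}
Thus \eqref{ms} says that
\begin{equation}\label{energy}
\int U\nabla u\cdot\nabla u\,d\sigma
\le\int\Big(\tr U+\frac{2D}{h}\Big)u^2\,d\sigma .
\end{equation}
The $2\times2$ matrices $U$ and $W$ have the same eigenvalues, and both $D$
and $D/h$ lie in $[0.8,\,1.2]$. So $0.95\|\nabla u\|^2\le4.5\|u\|^2$, and in
particular
\[
\|\nabla u\|^2\le5\|u\|^2 .
\]

On the other hand, $u$ is almost orthogonal to the first two eigenspaces of
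$-\Delta$. By \eqref{areas} and the choice of $m$,
\[
\int Du\,d\Ha^2=0,\qquad
\int\frac Dh\,u\,x\,d\Ha^2=\int x\,dS_L-m\int x\,dS_K=0 .
\]
Therefore $P_0u=P_0\big((1-D)u\big)$ and $P_1u=P_1\big((1-D/h)u\big)$, and
each has norm at most $\frac15\|u\|$. By \eqref{gap},
\[
\|\nabla u\|^2\ge6\|u^\perp\|^2\ge6\big(1-\tfrac2{25}\big)\|u\|^2=5.52\,\|u\|^2 .
\]
The two bounds force $u=0$. So $K=mL$, and $m=1$ because the volumes agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map $g\mapsto g\det(\nabla^2g+gI)$ from $C^{2,\alpha}(\Sp^2)$ to
$C^\alpha(\Sp^2)$ is smooth and sends $1$ to $1$. Its derivative at $1$ is
$\Delta+3$. Since $3$ is not an eigenvalue of $-\Delta$, this operator is an
isomorphism by linear Schauder theory. If $\epsilon_0$ is small, the inverse
function theorem therefore provides a positive $g\in C^{2,\alpha}$ such that
$g\det(\nabla^2g+gI)=f$ and the eigenvalues of $\nabla^2g+gI$ lie in
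$[0.95,\,1.05]$. Then $g=h_L$ for a solution $L\in\K^3$.

By Corollary \ref{close}, after decreasing $\epsilon_0$, every solution
$K\in\K^3$ satisfies $|h_K-1|\le0.05$. Lemma \ref{local} now gives $K=L$.
\end{proof}

\begin{remark}\label{higher}
The same proof works in $\R^n$ for every $n\ge3$, and so recovers the case
$p=0$ of the uniqueness theorem of \cite{BS} in these dimensions. The first
inequality of Step 3 becomes
$nb\int h\xi\,(e\cdot x)\,d\sigma\ge\int(\xi^2+(n-1)(\xi-\bar\xi)^2)\,d\mu$,
and Lemma \ref{apriori} and Corollary \ref{close} follow unchanged. In Lemma
\ref{local}, let $v_i=V(K[i],L[n-i])/V$, $m=v_1$ and $s=v_{n-1}$. The sequence
$(v_i)$ is log-concave by the Alexandrov--Fenchel inequality, and
$v_0=v_n=1$. Hence $m\ge1$, $v_2\ge m^{(n-2)/(n-1)}$ and $s\ge m^{1/(n-1)}$,
which gives $m^2-v_2\le m(ms-1)$ in place of \eqref{ms}. The weight in
\eqref{energy} is then $\tr U+(n-1)D/h$. If $0.05$ is replaced by a small
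constant depending on $n$, this weight is close to $2n-2$, while the
eigenvalue $6$ in \eqref{gap} becomes $2n$. So again $u=0$.
\end{remark}

\end{document}
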